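\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Second moments for Poisson hyperplane tessellations\\ by counting pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Hc}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\widehat X}
\newcommand{\Th}{\widehat\Theta}
\newcommand{\ga}{\widehat\gamma}
\newcommand{\ph}{\widehat\varphi}

\begin{document}

\maketitle

\begin{abstract}
Schneider expressed the mixed second moments of the total face contents of the typical $k$-face of a stationary Poisson hyperplane tessellation in terms of the associated zonoid, extending a result of Miles. We give a short proof of this formula, for all nondegenerate directional distributions. It rests on counting the $k$-faces that contain two given points. Weighted faces, section processes and results on the zero cell are not needed. We also deduce the sharp bounds for the variance of the vertex number, with an elementary treatment of the case of vanishing variance.
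\end{abstract}

\section{Introduction}\label{sec1}

The typical $k$-face of a stationary Poisson hyperplane tessellation has on average $2^k$ vertices, whatever the directions of the hyperplanes may be. This can be seen by double counting: instead of counting the vertices of each face, one counts the faces at each vertex. In this note we show that second moments can be found in the same way, by counting the faces at each pair of points.

Let $\X$ be a stationary Poisson hyperplane process in $\Rd$, $d\ge2$; general references are \cite{SW08} and \cite{HS24}. With $H(u,t)=\{x\in\Rd:\langle x,u\rangle=t\}$, its intensity measure has the form
\begin{equation}\label{theta}
\Th=\ga\int_{\Sd}\int_\R {\bf 1}\{H(u,t)\in\cdot\,\}\,\D t\,\ph(\D u),
\end{equation}
where $\ga>0$ and $\ph$ is an even probability measure on the unit sphere $\Sd$. Throughout, $\X$ is {\em nondegenerate}, that is, the support of $\ph$ spans $\Rd$. The cells of the induced tessellation are then almost surely polytopes. We write $\F_k(\X)$ for the process of its $k$-faces, $\gamma_k$ for the intensity of this process and $Z^{(k)}$ for the typical $k$-face, and we put $\gamma=\gamma_d$. The process $\X$ is a {\em parallel process} if the support of $\ph$ consists of $d$ pairs of antipodal points. It is {\em isotropic} with respect to a scalar product if the corresponding rotations preserve its distribution.

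The {\em total $r$-face content} of a polytope $P$ is
$$ L_r(P)=\sum_{F\in\F_r(P)}\Hc^r(F),$$
where the sum extends over the $r$-faces of $P$ and $\Hc^r$ is the Hausdorff measure of dimension $r$. Thus $L_0=f_0$ is the vertex number. The moments of these functionals depend on $\X$ through the {\em associated zonoid} $\Pi$, the convex body with support function
$$ h(\Pi,x)=\frac{\ga}{2}\int_{\Sd}|\langle x,u\rangle|\,\ph(\D u).$$
For a linear subspace $U$, we denote by $\Pi|U$ the orthogonal projection of $\Pi$ to $U$ and by $(\Pi|U)^\circ$ its polar body in $U$. Further, $V_j$ is the $j$th intrinsic volume, $\kappa_j$ is the volume of the unit ball of $\R^j$, and $\nabla_m(v_1,\dots,v_m)$ is the $m$-volume of the parallelepiped with edge vectors $v_1,\dots,v_m$. We have $V_0=\kappa_0=\nabla_0=1$. An intersection of no hyperplanes is $\Rd$, and integrations over no variables are omitted.

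The following theorem is due to Schneider \cite[Thm.~1.1]{Sch16}. Its isotropic case with $k=d$ goes back to Miles \cite{Mil61}, \cite[(63)]{Mil70}.

\begin{theorem}\label{T1}
Let $k\in\{1,\dots,d\}$ and $r,s\in\{0,\dots,d\}$. With $U_j=u_1^\perp\cap\dots\cap u_{d-j}^\perp$, we have
\begin{align}\label{main}
\E(L_rL_s)(Z^{(k)})&=\sum_{j=\max\{r,s\}}^k\frac{k!\,j!\,2^{k-2j}}{(k-j)!\,(j-s)!}\,\frac{\ga^{\,d-s}}{\gamma\,d!}
\int_{(\Sd)^{d-s}}V_{j-r}(\Pi|U_j)\,V_j((\Pi|U_j)^\circ)\nonumber\\
&\qquad\times\nabla_{d-s}(u_1,\dots,u_{d-s})\,\ph^{\,d-s}(\D(u_1,\dots,u_{d-s})).
\end{align}
\end{theorem}

Its main application is the next result, which is \cite[Thm.~1.2]{Sch16} and is in essence contained in \cite{Sch10}.

\begin{theorem}\label{T2}
For $k\in\{2,\dots,d\}$,
\begin{equation}\label{var}
0\le{\rm Var}\,f_0(Z^{(k)})\le 2^kk!\sum_{j=0}^k\frac{\kappa_j^2}{4^j(k-j)!}-4^k.
\end{equation}
The lower bound is attained precisely by the parallel processes. The upper bound is attained by every process that is isotropic with respect to some scalar product and, if $k=d$, by no other process.
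\end{theorem}

The simplest earlier proof of Theorem \ref{T1} known to us is that of \cite{Sch16}. It starts from a representation of the $L_s$-weighted typical $k$-face, taken from \cite{FW98} and \cite{Sch10}. Following an idea of Miles, it then rearranges a sum over the faces of a subdivided zero cell into sums over sections of that cell. Finally, it inserts a formula for the expected face contents of the zero cell of a section process. Hug and Schneider \cite{HS16} adapted the idea of Miles to conical tessellations.

We need none of these three steps. The product $L_r(K)L_s(K)$ is the measure of the set of pairs $(x,y)$ with $x$ in the $r$-skeleton and $y$ in the $s$-skeleton of $K$. If a hyperplane of $\X$ strictly separates $x$ and $y$, then no face contains both points. Otherwise, the number of $k$-faces containing them depends only on the number $d-j$ of hyperplanes through both. Hence, after one application of the Mecke formula, the only probability to be computed is the probability that a segment is not hit.

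The ingredients of this argument have their own history. For $r=s=k=d$, it is the classical two-point computation of the second moment of the volume, which goes back to Goudsmit \cite{Gou45} in the plane and which also gives the mean volume of the zero cell \cite[Sec.~10.4]{SW08}. Sorting pairs of tuples by their overlap is the usual way to find the variance of a $U$-statistic; see \cite{HSS06} for hyperplanes and \cite{CEE25} for pairs of vertices of a Poisson--Voronoi cell. First moments are commonly obtained by passing from the cells to the skeletons of the tessellation; for a recent version in spaces of constant curvature, see \cite{GKT26}. The numbers $c_{k,j}$ of Lemma \ref{L2} also occur, as multiplicities, in the rearrangement of \cite{Sch16}. Our contribution is the observation that the two-point computation applies directly to any two skeletons and gives all of (\ref{main}).

Section \ref{sec2} states the standard facts that we use and proves two elementary lemmas. Theorem \ref{T1} is proved in Section \ref{sec3} and Theorem \ref{T2} in Section \ref{sec4}.

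\section{Faces through two points}\label{sec2}

We use three textbook formulas, in which $f$ and $g$ are nonnegative measurable functions. The first is Campbell's formula for the stationary particle process $\F_k(\X)$,
\begin{equation}\label{campbell}
\E\sum_{K\in\F_k(\X)}f(K)=\gamma_k\,\E\int_{\Rd}f(Z^{(k)}+z)\,\D z,
\end{equation}
which defines $\gamma_k$ and, up to translations, the distribution of $Z^{(k)}$ (see \cite[Sec.~4.1]{SW08}). The second is the Mecke formula \cite[Cor.~3.2.3]{SW08},
\begin{equation}\label{mecke}
\E\sum g(H_1,\dots,H_n;\X\setminus\{H_1,\dots,H_n\})=\int\E g(H_1,\dots,H_n;\X)\,\D\Th^n,
\end{equation}
where the sum is over all ordered $n$-tuples of distinct hyperplanes of $\X$. The third is the formula for the intrinsic volumes of a zonoid \cite[(14.35)]{SW08}. Since $\Pi|U$ is the zonoid generated by the projected vectors $v|U$, it gives
\begin{equation}\label{zonoid}
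V_m(\Pi|U)=\frac{\ga^{\,m}}{m!}\int_{(\Sd)^m}\nabla_m(v_1|U,\dots,v_m|U)\,\ph^{\,m}(\D(v_1,\dots,v_m)).
\end{equation}

The first lemma is a well-known translative Crofton formula.

\begin{lemma}\label{L1}
Let $E$ be a translate of a $j$-dimensional linear subspace $U$, let $0\le m\le j$, and let $f\ge0$ be measurable on $E$. For $v_1,\dots,v_m\in\Sd$,
\begin{equation}\label{fubini}
\int_{\R^m}\int_{E\cap H(v_1,t_1)\cap\dots\cap H(v_m,t_m)}f\,\D\Hc^{j-m}\,\D t=\nabla_m(v_1|U,\dots,v_m|U)\int_Ef\,\D\Hc^j.
\end{equation}
Consequently,
\begin{equation}\label{crofton}
\frac1{m!}\int\int_{E\cap G_1\cap\dots\cap G_m}f\,\D\Hc^{j-m}\,\Th^m(\D(G_1,\dots,G_m))=V_m(\Pi|U)\int_Ef\,\D\Hc^j.
\end{equation}
\end{lemma}

\begin{proof}
The inner integrals in (\ref{fubini}) extend over the fibres of the affine map $x\mapsto(\langle x,v_i\rangle)_{i\le m}$ from $E$ to $\R^m$. If the vectors $v_i|U$ are linearly dependent, then almost all fibres are empty, and both sides vanish. Otherwise, the restriction of the map to an $m$-flat in $E$ orthogonal to the fibres has Jacobian $\nabla_m(v_1|U,\dots,v_m|U)$, and (\ref{fubini}) is Fubini's theorem. With (\ref{theta}) and (\ref{zonoid}) we get (\ref{crofton}).
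\end{proof}

Hyperplanes $H(v_i,t_i)$ with linearly dependent normals have a common point only for a null set of vectors $t$. By (\ref{mecke}), $\X$ is therefore almost surely {\em in general position}: the hyperplanes through any one point have linearly independent normals. We consider only locally finite realizations with this property and with bounded cells.

We recall the description of the faces by signs. For each $H\in\X$, choose either $H$ or one of the two open halfspaces bounded by $H$. The choices for which the chosen sets have a common point are in one-to-one correspondence with the faces of the tessellation. The face is the intersection of the closures of the chosen sets, and its codimension is the number of times that $H$ itself was chosen.

For $x,y\in\Rd$, not necessarily distinct, let $N_k(x,y)$ be the number of $k$-faces of the tessellation that contain $x$ and $y$. A hyperplane {\em separates} $x$ and $y$ if they lie in different open halfspaces bounded by it.

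\begin{lemma}\label{L2}
If a hyperplane of $\X$ separates $x$ and $y$, then $N_k(x,y)=0$. If none does, and exactly $d-j$ hyperplanes of $\X$ contain both points, then
$$ N_k(x,y)=c_{k,j}:=2^{k-j}\binom{d-j}{d-k}\qquad(c_{k,j}=0\mbox{ for }j>k).$$
\end{lemma}

\begin{proof}
We count the choices in which the closure of every chosen set contains $x$ and $y$. If $H$ separates the points, there is no such choice for $H$. If $H$ neither separates them nor contains both, there is exactly one, namely the open halfspace containing $z=(x+y)/2$. For each of the $d-j$ hyperplanes through both points, all three choices are allowed.

Suppose that no hyperplane separates $x$ and $y$. By local finiteness, the forced halfspaces contain a common neighbourhood of $z$. The other $d-j$ hyperplanes pass through $z$ and have independent normals, so every combination of choices for them is realized in this neighbourhood. To obtain a $k$-face, we have to choose the hyperplane itself $d-k$ times, and one of two sides in the remaining $k-j$ cases.
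\end{proof}

Let $\mu_r$ be the restriction of $\Hc^r$ to the union of the $r$-faces of the tessellation. For a finite set $A\subset\X$, let $E_A$ be the intersection of its hyperplanes. The nonempty flats $E_A$ with $|A|=d-r$ are distinct and are tiled by the $r$-faces, hence
\begin{equation}\label{mu}
\mu_r=\sum_{A\subset\X,\;|A|=d-r}\Hc^r(E_A\cap\cdot\,).
\end{equation}
By general position, $\Hc^r$-almost every point of such a flat $E_A$ lies on no hyperplane of $\X\setminus A$. An $r$-face of the tessellation is either a face of a given $K\in\F_k(\X)$ or meets $K$ in an $\Hc^r$-null set. Thus the restriction of $\mu_r$ to $K$ is $\sum_{F\in\F_r(K)}\Hc^r(F\cap\cdot\,)$, and $\mu_r(K)=L_r(K)$.

From now on, $B=[0,1]^d$. Since $\int\Hc^s((F+z)\cap B)\,\D z=\Hc^s(F)$ for every $s$-polytope $F$, formula (\ref{campbell}) shows that
\begin{equation}\label{transport}
\gamma_k\,\E(gL_s)(Z^{(k)})=\E\sum_{K\in\F_k(\X)}g(K)\,\mu_s(K\cap B)
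\end{equation}
for translation invariant $g\ge0$.

We shall also need the known relations
\begin{equation}\label{first}
\gamma=V_d(\Pi),\qquad\gamma_k=\binom dk\gamma,\qquad\E f_0(Z^{(k)})=2^k
\end{equation}
(see \cite[Sec.~10.3]{SW08}), which are quickly proved at this point. By (\ref{mecke}), (\ref{crofton}) and (\ref{mu}), the vertices have intensity $\E\mu_0(B)=V_d(\Pi)$. A $k$-face at a vertex $v$ is determined by choosing $k$ of the $d$ intersection lines through $v$ and a ray on each. The point $v$ is the lexicographically smallest vertex of this face if and only if all the chosen rays are lexicographically positive. So $v$ is the smallest vertex of exactly $\binom dk$ faces of dimension $k$. Counting in (\ref{campbell}) the faces whose smallest vertex lies in $B$, we get $\gamma_k=\binom dkV_d(\Pi)$. Finally, every vertex lies in $c_{k,0}=2^k\binom dk$ faces of dimension $k$, so (\ref{transport}) with $g=1$ and $s=0$ gives the last relation.

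\section{The mixed moments}\label{sec3}

We prove Theorem \ref{T1}. Taking $g=L_r$ in (\ref{transport}) and interchanging summation and integration, we obtain
\begin{equation}\label{pairs}
\gamma_k\,\E(L_rL_s)(Z^{(k)})=\E\sum_{K\in\F_k(\X)}\mu_r(K)\,\mu_s(K\cap B)=\E\int_B\int_{\Rd}N_k(x,y)\,\mu_r(\D x)\,\mu_s(\D y).
\end{equation}
Here and below, all terms are nonnegative, so that no integrability has to be checked.

By (\ref{mu}), the double integral is a sum over pairs $(A,A')$ of subsets of $\X$ with $|A|=d-r$ and $|A'|=d-s$. For such a pair, write $|A\cap A'|=d-j$; then $j\ge\max\{r,s\}$. For almost all $x\in E_A$ and $y\in E_{A'}$, the hyperplanes through $x$ are exactly those of $A$, and the hyperplanes through $y$ are exactly those of $A'$. None of these separates $x$ and $y$, and any other hyperplane of $\X$ separates them if and only if it meets the segment $[x,y]$. Hence, by Lemma \ref{L2},
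$$ N_k(x,y)=c_{k,j}\,{\bf 1}\{\mbox{no hyperplane of $\X\setminus(A\cup A')$ meets $[x,y]$}\}.$$
We enumerate
$$ A\cap A'=\{H_1,\dots,H_{d-j}\},\quad A'\setminus A=\{H_{d-j+1},\dots,H_{d-s}\},\quad A\setminus A'=\{G_1,\dots,G_{j-r}\},$$
which can be done in $(d-j)!\,(j-s)!\,(j-r)!$ ways, and apply (\ref{mecke}) to the resulting tuple of distinct hyperplanes. By (\ref{theta}), the hyperplanes meeting a fixed segment $[x,y]$ have $\Th$-measure $2h(\Pi,x-y)$, so $\X$ misses this segment with probability $e^{-2h(\Pi,x-y)}$. Thus (\ref{pairs}) becomes
\begin{equation}\label{after}
\gamma_k\,\E(L_rL_s)(Z^{(k)})=\sum_{j=\max\{r,s\}}^k\frac{c_{k,j}}{(d-j)!\,(j-s)!}\int\int_{B\cap H_1\cap\dots\cap H_{d-s}}I_j\;\Hc^s(\D y)\,\D\Th^{d-s},
\end{equation}
where, with $E=H_1\cap\dots\cap H_{d-j}$,
$$ I_j=\frac1{(j-r)!}\int\int_{E\cap G_1\cap\dots\cap G_{j-r}}e^{-2h(\Pi,x-y)}\,\Hc^r(\D x)\,\Th^{j-r}(\D(G_1,\dots,G_{j-r})).$$

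Write $H_i=H(u_i,t_i)$. Only linearly independent $u_1,\dots,u_{d-s}$ contribute to (\ref{after}), and for these, $E=y+U_j$ has dimension $j$. We apply (\ref{crofton}) and then use that $\{z\in U_j:2h(\Pi,z)\le\tau\}=(\tau/2)(\Pi|U_j)^\circ$ for $\tau>0$. This gives
\begin{align*}
I_j&=V_{j-r}(\Pi|U_j)\int_{U_j}e^{-2h(\Pi,z)}\,\Hc^j(\D z)\\
&=V_{j-r}(\Pi|U_j)\,V_j((\Pi|U_j)^\circ)\int_0^\infty(\tau/2)^je^{-\tau}\,\D\tau
=2^{-j}j!\,V_{j-r}(\Pi|U_j)\,V_j((\Pi|U_j)^\circ).
\end{align*}
In particular, $I_j$ depends only on the normals. By (\ref{fubini}), applied in $\Rd$ to the indicator function of $B$, the double integral in (\ref{after}) is therefore equal to
$$\ga^{\,d-s}\int_{(\Sd)^{d-s}}I_j\,\nabla_{d-s}(u_1,\dots,u_{d-s})\,\ph^{\,d-s}(\D(u_1,\dots,u_{d-s})).$$
It remains to divide by $\gamma_k$. Since
$$\frac{c_{k,j}}{(d-j)!\,\gamma_k}=\frac{2^{k-j}\,k!}{(k-j)!\,\gamma\,d!}$$
by (\ref{first}), we arrive at (\ref{main}). \qed

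\section{Proof of Theorem \ref{T2}}\label{sec4}

We deduce the upper bound as in \cite{Sch16}. By (\ref{zonoid}) and (\ref{first}), the measure $\nu$ on $(\Sd)^d$ with density $\ga^{\,d}\,\nabla_d/(\gamma\,d!)$ with respect to $\ph^{\,d}$ is a probability measure. Theorem \ref{T1} with $r=s=0$, together with $\E f_0(Z^{(k)})=2^k$, gives
\begin{equation}\label{vp}
{\rm Var}\,f_0(Z^{(k)})=2^kk!\sum_{j=0}^k\frac1{4^j(k-j)!}\int V_j(\Pi|U_j)\,V_j((\Pi|U_j)^\circ)\,\D\nu-4^k.
\end{equation}
The Blaschke--Santal\'o inequality says that a $j$-dimensional convex body $K=-K$ satisfies $V_j(K)V_j(K^\circ)\le\kappa_j^2$, with equality exactly for ellipsoids (see \cite{SR81}). This proves the upper bound in (\ref{var}). If $\Pi$ is an ellipsoid, then so are its projections, and the bound is attained. If $k=d$ and the bound is attained, then the term $j=d$ of (\ref{vp}), in which $U_d=\Rd$, shows that $\Pi$ is an ellipsoid.

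To translate this condition, consider the norm $2h(\Pi,x)$, which is the expected number of hyperplanes meeting $[0,x]$. It determines the distribution of $\X$ (see \cite[Thm.~4.6.4]{SW08}). Hence an invertible linear map preserves this distribution if and only if it preserves the norm. So $\X$ is isotropic with respect to some scalar product if and only if the norm comes from a scalar product, that is, if and only if $\Pi$ is an ellipsoid.

The lower bound in (\ref{var}) is trivial. It is attained by a parallel process, since all faces of its tessellation are parallelepipeds. In \cite{Sch16}, the converse is derived from Reisner's inequality for zonoids, its equality case, and a result of \cite{Sch09}. We argue directly, with a perturbation argument of the kind used in \cite{RS19}.

Suppose that $\X$ is not a parallel process. Then the support of $\ph$ contains a basis $u_1,\dots,u_d$ of $\Rd$ and a vector $u\ne\pm u_1,\dots,\pm u_d$. After renumbering and changing signs, $u=a_1u_1+\dots+a_mu_m$ with $m\ge2$ and $a_1,\dots,a_m>0$. In the coordinates $x_i=\langle x,u_i\rangle$, the inequalities
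$$ x_1,\dots,x_d\ge0,\qquad a_1x_1+\dots+a_mx_m\le1,\qquad x_{m+1},\dots,x_d\le1$$
define a polytope $P$ which is the product of an $m$-simplex and a $(d-m)$-cube, and hence is simple. With $n=\min\{m,k\}\ge2$, its $k$-face given by $x_{k+1}=\dots=x_d=0$ has $(n+1)2^{k-n}<2^k$ vertices.

Let $C$ be a ball containing $P$ in its interior. Small perturbations of the facet hyperplanes of a simple polytope do not change its combinatorial type. Hence the facet hyperplanes of $P$ have pairwise disjoint neighbourhoods such that any choice of one hyperplane from each yields the facet hyperplanes of a polytope in $C$ of the same type as $P$. These neighbourhoods have positive $\Th$-measure, because the facet normals of $P$ lie in the support of $\ph$. The set of all hyperplanes meeting $C$ has finite measure. With positive probability, therefore, $\X$ has exactly one hyperplane in each neighbourhood and no further hyperplane meeting $C$. In this event, the tessellation has a cell of the same type as $P$, and thus a $k$-face with fewer than $2^k$ vertices. By (\ref{campbell}), the event $f_0(Z^{(k)})<2^k$ has positive probability. As $\E f_0(Z^{(k)})=2^k$, the variance is positive. \qed

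\end{document}
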